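\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\id}{\operatorname{id}}
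\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Corep}{\operatorname{Corep}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title[Tensor subcategories of a Drinfeld center]{On the tensor subcategories of a Drinfeld center and the Hopf quotients of a Drinfeld double}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the tensor subcategories of the Drinfeld center of an arbitrary finite tensor category $\cC$ over an algebraically closed field of any characteristic. They correspond to invariant triples $(\cK,\cH,\beta)$, where $\cK$ and $\cH$ are tensor subcategories of $\cC$ and $\beta$ braids $\cH$ past $\cK$. We compute their dimensions, centralizers and intersections, and show that the non-degenerate ones can be classified with no invariance condition. As applications, we classify the Hopf quotients of the Drinfeld double of every finite dimensional Hopf algebra, and the tensor subcategories of $\Rep(D^{\omega}(G))$ for every finite group scheme $G$ and $3$-cocycle $\omega$. The classification theorems of Naidu--Nikshych--Witherspoon and Arreola--Gelaki are special cases.
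\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cC$ be a finite tensor category over an algebraically closed field $\kk$. The tensor subcategories of its center $\cZ(\cC)$ govern the braidings on $\cC$, the factorizations of $\cZ(\cC)$, and, when $\cC$ comes from a Hopf algebra $A$, the Hopf quotients of the double $D(A)$. For a finite group $G$ in characteristic $0$, Naidu, Nikshych and Witherspoon \cite{NNW} parameterized the tensor subcategories of $\cZ(\Vect_G^{\omega})$ by triples $(K,H,B)$ consisting of two commuting normal subgroups and an invariant $\omega$-bicharacter. Arreola and Gelaki \cite[Theorems 3.9 and 4.2]{AG} recently proved the untwisted statement for finite group schemes in any characteristic, by finding all Hopf quotients of $D(G)$. They mention an extension to twisted doubles, without proof, in \cite[Remark 1.1]{AG}.

Several related results go beyond groups. Burciu \cite{Bu} described the normal Hopf subalgebras of semisimple doubles. Galindo and Jones \cite{GJ} parameterized the fusion subcategories of equivariantizations. Nikshych \cite{Ni} identified the subcategories of the center of a fusion category that come from braidings. In the opposite direction, tensor subcategories of $\cC$ correspond to subalgebras of the canonical algebra in $\cZ(\cC)$, by \cite[Theorem 4.10]{DMNO} in the fusion case and by Shimizu and Yadav \cite{SY} in general. We do not know of an earlier classification of all tensor subcategories of $\cZ(\cC)$, even for a general fusion category or a general semisimple Hopf algebra.

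Our first main result is such a classification for every finite tensor category. A \emph{triple} $(\cK,\cH,\beta)$ consists of tensor subcategories $\cK,\cH\subseteq\cC$ and natural isomorphisms $\beta_{W,X}:W\ot X\to X\ot W$, for $W\in\cH$ and $X\in\cK$, satisfying both hexagon axioms. In Definition \ref{def:inv} we introduce a condition on triples, called \emph{invariance}, which is stated inside $\cC$ and replaces both the normality of $K,H$ and the invariance of $B$. We prove that
$$(\cK,\cH,\beta)\mapsto \cZ(\cK,\cH,\beta):=\{(X,\sigma)\in\cZ(\cC)\mid X\in\cK,\ \sigma|_{\cH}=\beta_{-,X}\}$$
is a bijection from invariant triples to tensor subcategories of $\cZ(\cC)$, and that
$$d(\cZ(\cK,\cH,\beta))=\frac{d(\cC)\,d(\cK)}{d(\cH)},\qquad \cZ(\cK,\cH,\beta)'=\cZ(\cH,\cK,\overline{\beta})$$
(Theorem \ref{main}). Here $d$ is the Frobenius--Perron dimension, the prime denotes the M\"uger centralizer, and $\overline\beta$ is the inverse of $\beta$. We also describe inclusions and intersections (Theorem \ref{lattice}). Invariance turns out to be automatic when $\cK$ and $\cH$ generate $\cC$ (Theorem \ref{auto}). Consequently, the non-degenerate subcategories of $\cZ(\cC)$ correspond to all the triples for which $\cK$ and $\cH$ generate $\cC$ and $\beta$ is non-degenerate on $\cK\cap\cH$ (Corollary \ref{criteria}).

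Our second main result removes cocommutativity from the Hopf algebraic theorem of \cite{AG}. For any finite dimensional Hopf algebra $A$, the Hopf quotients of $D(A)$ are exactly the Hopf algebras
$$D(K,H,B)=A\ot_H K^{*\op},$$
where $K,H\subseteq A$ are Hopf subalgebras and $B:H\to K^{*\op}$ is a Hopf algebra map subject to three explicit conditions (Theorem \ref{hopf}). In this generality $K$ and $H$ need not be normal, and they need not commute elementwise.

Our third main result is the classification for twisted doubles of finite group schemes, in terms of invariant $\omega$-bicharacters (Theorem \ref{twisted}). It accounts for all finite braided group scheme-theoretical categories (Corollary \ref{gst}).

The proofs in \cite{NNW} use the $S$-matrix, and those in \cite{AG} use the normal Hopf subalgebra $\cO(G)\subseteq D(G)$. Neither is available here. We keep from \cite{NNW} the idea that $H$ should be the support of the centralizer, and, as in \cite{DMNO,SY}, we work with restriction to a relative center. The key step is an upper bound on $d(\cZ(\cK,\cH,\beta))$ which holds for all triples and is attained exactly by the invariant ones. When the bounds for a subcategory and its centralizer are multiplied, Shimizu's dimension formula \cite{Sh} forces equality in both.

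\begin{remark}
The finiteness of $\cC$ cannot be dropped: the classification fails for $\Vect_{\mathbb Z}$ (see \S\ref{sec:infinite}). Also, the triples with $\cK=\cH=\cC$ are the braidings on $\cC$, so listing the triples of a given category includes listing its braidings. \qed
\end{remark}

\subsection{Organization}
The facts that we quote, and two lemmas, are collected in \S\ref{sec:prelim}. The general classification is proved in \S\ref{sec:general}. It is applied to Hopf algebras in \S\ref{sec:hopf} and to twisted doubles in \S\ref{sec:twisted}. Examples are given in \S\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\kk$ is algebraically closed, of characteristic $p\ge0$. Our terminology is that of \cite{EGNO}. Associativity constraints are suppressed until \S\ref{sec:twisted}.

\subsection{Finite tensor categories}\label{sec:ftc}
A \emph{tensor subcategory} is a full subcategory which contains $\one$ and is closed under subquotients, finite direct sums, tensor products and duals. We write $\cD_1\vee\cD_2$ for the tensor subcategory generated by $\cD_1$ and $\cD_2$. The \emph{image} of a tensor functor $\Phi:\cA\to\cD$ is the tensor subcategory of subquotients of the objects $\Phi(Y)$, and $\Phi$ is \emph{surjective} if its image is $\cD$. We denote Frobenius--Perron dimensions of objects and categories by $d$. Tensor functors preserve the dimensions of objects. We will use two facts about finite tensor categories.

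\begin{enumerate}
\item[(F1)] If $\cD\subseteq\cA$ is a tensor subcategory, then $d(\cD)\le d(\cA)$, with equality only if $\cD=\cA$ \cite[Proposition 6.3.3]{EGNO}.
\item[(F2)] If $\Phi:\cA\to\cD$ is surjective, with left adjoint $L$, then $d(L(X))=d(X)d(\cA)/d(\cD)$ for $X\in\cD$. This is \cite[Lemma 6.2.4]{EGNO} for the right adjoint, and the two adjoints differ by duality.
\end{enumerate}

Let us say that a family of objects of $\cD$ \emph{covers} $\cD$ if every object of $\cD$ is a subquotient of a member. Projective objects of $\cD$ are injective \cite[Proposition 6.1.3]{EGNO}, so each of them is then a direct summand of a member. Hence every object is a quotient of a member, and also a subobject of a member. In particular, a natural transformation between exact functors on $\cD$ is determined by its values on a covering family.

We call tensor subcategories $\cH_1,\cH_2$ \emph{permutable} if they have covering families such that $W_1\ot W_2\cong W_2\ot W_1$ for all members $W_1$ of the first and $W_2$ of the second. In that case the subquotients of the objects $W_1\ot W_2$, $W_i\in\cH_i$, form a tensor subcategory, so these objects cover $\cH_1\vee\cH_2$.

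\begin{lemma}\label{descent}
Let $(X_i)$ cover $\cD$, and let $\Phi,\Psi:\cD\to\cC$ be exact functors. Let $\tau_i:\Phi(X_i)\to\Psi(X_i)$ be isomorphisms such that $\Psi(f)\tau_i=\tau_j\Phi(f)$ for all $f:X_i\to X_j$. Then there is a unique natural isomorphism $\tau:\Phi\to\Psi$ with $\tau_{X_i}=\tau_i$.
\end{lemma}

\begin{proof}
For $X\in\cD$, choose an exact sequence $X_l\to X_i\xrightarrow{e}X\to0$. Then $\tau_l$ and $\tau_i$ induce an isomorphism $\tau_X$ with $\tau_X\Phi(e)=\Psi(e)\tau_i$. Let $f:X\to Y$ be a morphism, and suppose $\tau_Y$ is defined using $e':X_j\to Y$. Choose an epimorphism $(a,b):X_m\to X_i\times_YX_j$. Then $fea=e'b$, the map $ea$ is an epimorphism, and
$$\Psi(f)\tau_X\Phi(ea)=\Psi(fea)\tau_m=\Psi(e'b)\tau_m=\tau_Y\Phi(f)\Phi(ea).$$
So $\tau$ is natural. Taking $f=\id$ shows that $\tau_X$ is independent of the choices, and in particular that $\tau_{X_i}=\tau_i$.
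\end{proof}

\begin{lemma}\label{preimage}
Let $\Phi:\cA\to\cD$ be a surjective tensor functor with left adjoint $L$. Let $\cK\subseteq\cD$ be a tensor subcategory, and set $\cP:=\{Y\in\cA\mid\Phi(Y)\in\cK\}$. Then
$$d(\cP)\le d(\cK)\,d(\cA)/d(\cD).$$
Equality holds if and only if $L(\cK)\subseteq\cP$, and in that case $\Phi:\cP\to\cK$ is surjective.
\end{lemma}

\begin{proof}
Let $\cK_0\subseteq\cK$ be the image of $\cP$. The left adjoint $L_0$ of $\Phi:\cP\to\cK_0$ sends $X$ to the largest quotient of $L(X)$ lying in $\cP$. By (F2), for $0\ne X\in\cK_0$ we have
$$\frac{d(\cP)}{d(\cK_0)}=\frac{d(L_0(X))}{d(X)}\le\frac{d(L(X))}{d(X)}=\frac{d(\cA)}{d(\cD)},$$
with equality if and only if $L(X)\in\cP$. Together with (F1), this gives the bound, and shows that it is attained if and only if $\cK_0=\cK$ and $L(\cK)\subseteq\cP$.

The second of these conditions implies the first. Indeed, any $X\in\cK$ embeds in some $\Phi(Y)$. This embedding factors through the unit $X\to\Phi L(X)$, so the unit is a monomorphism.
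\end{proof}

\subsection{Centers and relative centers}\label{sec:centers}
Let $\cH\subseteq\cC$ be a tensor subcategory. A \emph{half-braiding} of $X\in\cC$ along $\cH$ is a family $\sigma_W:W\ot X\to X\ot W$, natural in $W\in\cH$, such that
\begin{equation}\label{half}
\sigma_{\one}=\id,\qquad \sigma_{V\ot W}=(\sigma_V\ot\id_W)(\id_V\ot\sigma_W).
\end{equation}
Each $\sigma_W$ is then invertible, with
\begin{equation}\label{inverse}
\sigma_W^{-1}=(\id_{W\ot X}\ot\ev_W)(\id_W\ot\sigma_{W^*}\ot\id_W)(\coev_W\ot\id_{X\ot W}).
\end{equation}
The pairs $(X,\sigma)$ form the \emph{relative center} $\cZ_{\cH}(\cC)$, and $\cZ(\cC)=\cZ_{\cC}(\cC)$. We use the same letter for an object $X\in\cZ(\cC)$ and its underlying object in $\cC$, and denote its half-braiding by $\sigma^X$. The centralizer $\cE'$ of a tensor subcategory $\cE\subseteq\cZ(\cC)$ consists of the $Y$ such that $\sigma^X_Y=(\sigma^Y_X)^{-1}$ for all $X\in\cE$. One calls $\cE$ \emph{symmetric}, \emph{Lagrangian} or \emph{non-degenerate} if $\cE\subseteq\cE'$, $\cE=\cE'$ or $\cE\cap\cE'=\Vect$, respectively. We need two more facts.

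\begin{enumerate}
\item[(F3)] $\cZ_{\cH}(\cC)$ is a finite tensor category of dimension $d(\cH)d(\cC)$, being the dual of $\cH\boxtimes\cC^{\op}$ with respect to $\cC$ (see \cite[\S3]{EO} and \cite[\S4]{Sh}). The restriction functor $\Res_{\cH}:\cZ(\cC)\to\cZ_{\cH}(\cC)$ is surjective \cite[Lemma 4.6]{Sh}.
\item[(F4)] Every tensor subcategory $\cE\subseteq\cZ(\cC)$ satisfies $d(\cE)d(\cE')=d(\cC)^2$ and $\cE''=\cE$. This is \cite[Theorem 4.9]{Sh} for the category $\cZ(\cC)$, which is non-degenerate by \cite[Proposition 8.6.3]{EGNO} and \cite[Theorem 4.2]{Sh}.
\end{enumerate}
We denote the left adjoint of $\Res_{\cH}$ by $\Ind_{\cH}$.

For $X,Y\in\cZ(\cC)$ and a morphism $f:X\to Y$ \emph{in $\cC$}, set
\begin{equation}\label{Cf}
\cC_f:=\{W\in\cC\mid (f\ot\id_W)\sigma^X_W=\sigma^Y_W(\id_W\ot f)\}.
\end{equation}
This is a tensor subcategory of $\cC$. It is closed under sums and subquotients by naturality and the exactness of $\ot$, and under tensor products by \eqref{half}. By \eqref{inverse}, it contains $W$ if and only if it contains $W^*$.

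\section{Tensor subcategories of $\cZ(\cC)$}\label{sec:general}

In this section $\cC$ is any finite tensor category over $\kk$.

\subsection{Construction of tensor subcategories}
A \emph{triple} $t=(\cK,\cH,\beta)$ in $\cC$ consists of tensor subcategories $\cK,\cH\subseteq\cC$ and isomorphisms $\beta_{W,X}:W\ot X\to X\ot W$, natural in $W\in\cH$ and $X\in\cK$, such that
\begin{equation}\label{hex}
\begin{split}
\beta_{V\ot W,X}&=(\beta_{V,X}\ot\id_W)(\id_V\ot\beta_{W,X}),\\
\beta_{W,X\ot Y}&=(\id_X\ot\beta_{W,Y})(\beta_{W,X}\ot\id_Y).
\end{split}
\end{equation}
The \emph{opposite} triple is $\overline t:=(\cH,\cK,\overline\beta)$, where $\overline\beta_{X,W}:=\beta_{W,X}^{-1}$. Note that $\beta$ restricts to a braiding on $\cK\cap\cH$.

The assignment $X\mapsto X^{\beta}:=(X,\beta_{-,X})$ is a fully faithful tensor functor $\cK\to\cZ_{\cH}(\cC)$. By the naturality of $\beta$, every subquotient of $X^\beta$ is again of this form. So the objects $X^\beta$ form a tensor subcategory $\cK^{\beta}\simeq\cK$ of $\cZ_{\cH}(\cC)$. Its preimage under $\Res_{\cH}$ is the tensor subcategory
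$$\cZ(t)=\cZ(\cK,\cH,\beta):=\{X\in\cZ(\cC)\mid X\in\cK,\ \sigma^X_W=\beta_{W,X}\text{ for all }W\in\cH\}.$$

Different triples may define the same subcategory, so we must single out the right ones. For $X\in\cK$ and $Y\in\cC$, call a family $\phi_V:V\ot X\to Y\ot V$, natural in $V\in\cC$, \emph{balanced} if
\begin{equation}\label{balanced}
\phi_{V\ot W}=(\phi_V\ot\id_W)(\id_V\ot\beta_{W,X});\qquad V\in\cC,\ W\in\cH.
\end{equation}
Such a family is determined by its value on a projective generator of $\cC$. So the balanced families form a finite dimensional vector space. As a functor of $Y$ this space is left exact, hence representable. Thus there are an object $T(X)\in\cC$ and a balanced family
$$u_V:V\ot X\to T(X)\ot V$$
such that every balanced family is $(g\ot\id_V)u_V$ for a unique $g:T(X)\to Y$.

\begin{definition}\label{def:inv}
The triple $t$ is \emph{invariant} if for every $X\in\cK$, the object $T(X)$ lies in $\cK$ and
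\begin{equation}\label{leftbalanced}
u_{W\ot V}=(\beta_{W,T(X)}\ot\id_V)(\id_W\ot u_V);\qquad W\in\cH,\ V\in\cC.
\end{equation}
\end{definition}

One should think of $T(X)$ as the sum of the conjugates of $X$. For example, a triple in $\Vect_G$ is a pair of commuting subgroups $K,H$ together with a bicharacter, and $T(\delta_x)=\bigoplus_{g\in G/H}\delta_{gxg^{-1}}$. The next lemma is a relative form of the description of induction to the center by a coend \cite{DS,BV}.

\begin{lemma}\label{induction}
For $X\in\cK$, the object $T(X)$ has a unique half-braiding $\sigma$ along $\cC$ such that
\begin{equation}\label{sigmaT}
u_{U\ot V}=(\sigma_U\ot\id_V)(\id_U\ot u_V);\qquad U,V\in\cC.
\end{equation}
Moreover, $(T(X),\sigma)\cong\Ind_{\cH}(X^{\beta})$, and $t$ is invariant if and only if $\Ind_{\cH}(\cK^{\beta})\subseteq\cZ(t)$.
\end{lemma}

\begin{proof}
Fix $U\in\cC$. The functor $U\ot-$ has the right adjoint ${}^*U\ot-$, so the universal property of $u$ has the following consequence.
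\begin{enumerate}
\item[($*$)] A natural family $\psi_V:U\ot V\ot X\to Y\ot V$ such that $\psi_{V\ot W}=(\psi_V\ot\id_W)(\id_{U\ot V}\ot\beta_{W,X})$ for $W\in\cH$ equals $(g\ot\id_V)(\id_U\ot u_V)$ for a unique $g:U\ot T(X)\to Y$.
\end{enumerate}
Applying this to $\psi_V=u_{U\ot V}$ defines $\sigma_U$. The uniqueness in ($*$) shows that $\sigma$ is natural and satisfies \eqref{half}.

Taking $V=\one$ in \eqref{sigmaT} and \eqref{balanced} gives $u_U=\sigma_U(\id_U\ot u_{\one})$ for $U\in\cC$, and $u_W=(u_{\one}\ot\id_W)\beta_{W,X}$ for $W\in\cH$. So $u_{\one}:X^{\beta}\to\Res_{\cH}T(X)$ is a morphism in $\cZ_{\cH}(\cC)$. We claim that it is universal.

Let $Y\in\cZ(\cC)$ and $f:X^{\beta}\to\Res_{\cH}Y$. The family $\phi_V:=\sigma^Y_V(\id_V\ot f)$ is balanced, so $\phi_V=(g\ot\id_V)u_V$ for a unique $g:T(X)\to Y$ in $\cC$. In particular $gu_{\one}=f$. Since $\phi_{U\ot V}=(\sigma^Y_U\ot\id_V)(\id_U\ot\phi_V)$, the uniqueness in ($*$) gives $(g\ot\id_U)\sigma_U=\sigma_U^Y(\id_U\ot g)$. So $g$ is a morphism in $\cZ(\cC)$. If $g'$ is any morphism in $\cZ(\cC)$ with $g'u_{\one}=f$, then
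$$(g'\ot\id_V)u_V=(g'\ot\id_V)\sigma_V(\id_V\ot u_{\one})=\phi_V,$$
so $g'=g$. This proves the claim.

Finally, if $T(X)\in\cK$, then by \eqref{sigmaT} and ($*$), condition \eqref{leftbalanced} says that $\sigma_W=\beta_{W,T(X)}$ for $W\in\cH$.
\end{proof}

\begin{remark}\label{generator}
(1) Since $\Ind_{\cH}$ is right exact, it is enough to check invariance for a single projective generator $X$ of $\cK$.

(2) Every triple with $\cH=\cC$ is invariant, since $\Res_{\cC}$ is the identity functor. \qed
\end{remark}

\begin{proposition}\label{bound}
Every triple $t=(\cK,\cH,\beta)$ satisfies
$$d(\cZ(t))\le d(\cC)\,d(\cK)/d(\cH).$$
Equality holds if and only if $t$ is invariant. In that case the image of $\cZ(t)$ in $\cC$ is $\cK$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{preimage} to $\Res_{\cH}$ and $\cK^{\beta}$, and use (F3) and Lemma \ref{induction}.
\end{proof}

\subsection{Classification and M\"uger centralizers}
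Let $\cE\subseteq\cZ(\cC)$ be a tensor subcategory. Let $\cK_{\cE}\subseteq\cC$ be its image under the forgetful functor, and set
$$\cH_{\cE}:=\bigcap_f\cC_f,$$
where $f$ runs over all morphisms in $\cC$ between objects of $\cE$ (see \eqref{Cf}). Thus $W\in\cH_{\cE}$ means that $\sigma^X_W$ is natural in the underlying object of $X\in\cE$.

\begin{lemma}\label{tE}
There is a unique triple $t_{\cE}=(\cK_{\cE},\cH_{\cE},\beta^{\cE})$ such that $\cE\subseteq\cZ(t_{\cE})$. Moreover, $\cK_{\cE'}\subseteq\cH_{\cE}$.
\end{lemma}

\begin{proof}
The inclusion $\cE\subseteq\cZ(t_{\cE})$ means that $\beta^{\cE}_{W,X}=\sigma^X_W$ for $X\in\cE$ and $W\in\cH_{\cE}$. The objects of $\cE$ cover $\cK_{\cE}$. So for fixed $W\in\cH_{\cE}$, Lemma \ref{descent} extends the maps $\sigma^X_W$ uniquely to a natural isomorphism $\beta^{\cE}_{W,-}$ from $W\ot-$ to $-\ot W$ on $\cK_{\cE}$. Naturality in $W$ and the identities \eqref{hex} hold on the covering family, hence everywhere.

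If $Y\in\cE'$, then $\sigma^X_Y=(\sigma^Y_X)^{-1}$ for $X\in\cE$, and the right side is natural with respect to all morphisms of $\cC$. So $\cH_{\cE}$ contains $Y$, and therefore also its subquotients.
\end{proof}

\begin{theorem}\label{main}
Let $\cC$ be a finite tensor category over $\kk$.
\begin{enumerate}
\item The maps $t\mapsto\cZ(t)$ and $\cE\mapsto t_{\cE}$ are mutually inverse bijections between the invariant triples in $\cC$ and the tensor subcategories of $\cZ(\cC)$.
\item If $t=(\cK,\cH,\beta)$ is invariant, then $d(\cZ(t))=d(\cC)d(\cK)/d(\cH)$.
\item If $t$ is invariant, then so is $\overline t$, and $\cZ(t)'=\cZ(\overline t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) is contained in Proposition \ref{bound}.

(1) Let $\cE\subseteq\cZ(\cC)$ be a tensor subcategory. By Lemma \ref{tE}, Proposition \ref{bound} and the equality $\cE''=\cE$, we have
\begin{gather*}
d(\cE)\le d(\cZ(t_{\cE}))\le d(\cC)\frac{d(\cK_{\cE})}{d(\cH_{\cE})}\le d(\cC)\frac{d(\cK_{\cE})}{d(\cK_{\cE'})},\\
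d(\cE')\le d(\cZ(t_{\cE'}))\le d(\cC)\frac{d(\cK_{\cE'})}{d(\cH_{\cE'})}\le d(\cC)\frac{d(\cK_{\cE'})}{d(\cK_{\cE})}.
\end{gather*}
The product of the two right ends is $d(\cC)^2$. By (F4), so is the product of the two left ends. Hence all six inequalities are equalities. By (F1) and Proposition \ref{bound}, it follows that $\cE=\cZ(t_{\cE})$, that $t_{\cE}$ is invariant, and that
\begin{equation}\label{swap}
\cH_{\cE}=\cK_{\cE'},\qquad\cH_{\cE'}=\cK_{\cE}.
\end{equation}

Conversely, let $t=(\cK,\cH,\beta)$ be invariant, and set $\cE:=\cZ(t)$. Then $\cK_{\cE}=\cK$ by Proposition \ref{bound}, and $\cH\subseteq\cH_{\cE}$ by the naturality of $\beta$. Computing $d(\cE)$ by (2) from both $t$ and $t_{\cE}$ gives $d(\cH)=d(\cH_{\cE})$, so $\cH=\cH_{\cE}$. Now $t=t_{\cE}$ by the uniqueness in Lemma \ref{tE}.

(3) Set $\cE:=\cZ(t)$. By \eqref{swap}, the triples $t_{\cE'}$ and $\overline t$ involve the same subcategories. For $X\in\cE$ and $Y\in\cE'$ we have $\beta^{\cE'}_{X,Y}=\sigma^Y_X=(\sigma^X_Y)^{-1}=\overline\beta_{X,Y}$. These objects cover $\cK$ and $\cH$, so $t_{\cE'}=\overline t$. Now apply (1).
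\end{proof}

\subsection{Inclusions and intersections}
We first show how to glue two half-braidings.

\begin{lemma}\label{glue}
Let $\cH_1,\cH_2\subseteq\cC$ be permutable tensor subcategories. Let $\sigma^1,\sigma^2$ be half-braidings of $X\in\cC$ along $\cH_1,\cH_2$ which agree on $\cH_1\cap\cH_2$. Then there are isomorphisms $\tau_V:V\ot X\to X\ot V$, natural in $V\in\cH_1\vee\cH_2$, such that
$$\tau_{W_1\ot W_2}=(\sigma^1_{W_1}\ot\id)(\id\ot\sigma^2_{W_2});\qquad W_i\in\cH_i.$$
\end{lemma}

\begin{proof}
By a \emph{word} we mean a tensor product in which each factor is an object of $\cH_i$ carrying the label $i$, for $i=1$ or $2$. Moving $X$ past the factors one at a time, using $\sigma^i$ for the label $i$, attaches to each word $V$ an isomorphism $V\ot X\to X\ot V$. Call a morphism between words \emph{compatible} if it intertwines the attached isomorphisms.

Composites and tensor products of compatible morphisms are compatible. A morphism is compatible if only one label occurs in its source and target. A morphism from a word labeled entirely by $1$ to a word labeled entirely by $2$ is also compatible, because it factors through its image, which lies in $\cH_1\cap\cH_2$.

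Now let $f:W_1\ot W_2\to V_1\ot V_2$ be any morphism, with $W_i,V_i\in\cH_i$. By rigidity,
$$f=(\id_{V_1\ot V_2}\ot\ev_{W_2})(\id_{V_1}\ot g\ot\id_{W_2})(\coev_{V_1}\ot\id_{W_1\ot W_2})$$
for some $g:V_1^*\ot W_1\to V_2\ot W_2^*$. All three factors are compatible, so $f$ is compatible. The objects $W_1\ot W_2$ cover $\cH_1\vee\cH_2$, so Lemma \ref{descent} applies.
\end{proof}

\begin{theorem}\label{lattice}
For $i=1,2$, let $t_i=(\cK_i,\cH_i,\beta^i)$ be an invariant triple, and set $\cE_i:=\cZ(t_i)$.
\begin{enumerate}
\item $\cE_1\subseteq\cE_2$ if and only if $\cK_1\subseteq\cK_2$, $\cH_2\subseteq\cH_1$, and $\beta^1=\beta^2$ on $\cH_2\times\cK_1$.
\item The invariant triple of $\cE_1\cap\cE_2$ is $(\cL,\cH_1\vee\cH_2,\beta)$, where
$$\cL:=\{X\in\cK_1\cap\cK_2\mid\beta^1_{W,X}=\beta^2_{W,X}\text{ for all }W\in\cH_1\cap\cH_2\},$$
and $\beta$ is determined by the condition that it agrees with $\beta^i$ on $\cH_i\times\cL$.
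\end{enumerate}
\end{theorem}

\begin{proof}
(1) The conditions are sufficient by the definition of $\cZ(t)$. They are necessary by the construction of $t_{\cE_i}=t_i$.

(2) Set $\cE:=\cE_1\cap\cE_2$ and $\cF:=\cE_1'\vee\cE_2'$. By (F4), $\cF'=\cE$ and $\cE'=\cF$. So \eqref{swap} gives $\cH_{\cE}=\cK_{\cF}=\cH_1\vee\cH_2$ and $\cK_{\cE}=\cH_{\cF}$. By (1), $\beta^{\cE}$ agrees with $\beta^i$ on $\cH_i\times\cK_{\cE}$. This determines $\beta^{\cE}$, and shows that $\cK_{\cE}\subseteq\cL$.

It remains to show that every $X\in\cL$ lies in $\cH_{\cF}$. The objects of $\cE_i'$ cover $\cH_i$, so $\cH_1$ and $\cH_2$ are permutable. Let $\tau$ be given by Lemma \ref{glue} for $\sigma^i=\beta^i_{-,X}$. For $Y_i\in\cE_i'=\cZ(\overline{t_i})$ we have $\beta^i_{Y_i,X}=(\sigma^{Y_i}_X)^{-1}$. Hence $\tau_Y=(\sigma^Y_X)^{-1}$ for $Y=Y_1\ot Y_2$. These objects cover $\cF$, so the same holds for all $Y\in\cF$. Since $\tau$ is natural with respect to morphisms of $\cC$, we get $X\in\cH_{\cF}$.
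\end{proof}

Joins are obtained from this by the formula $\cE_1\vee\cE_2=(\cE_1'\cap\cE_2')'$.

\subsection{Symmetric and non-degenerate subcategories}

\begin{theorem}\label{auto}
Every triple $t=(\cK,\cH,\beta)$ with $\cK\vee\cH=\cC$ is invariant.
\end{theorem}

\begin{proof}
Set $\cB:=\cK\cap\cH$. Restricting $\beta$ gives a triple $t_0=(\cK,\cB,\beta)$ in the category $\cK$. Its opposite is invariant by Remark \ref{generator}(2), so $t_0$ is invariant by Theorem \ref{main}(3). Set $\cE_0:=\cZ(t_0)\subseteq\cZ(\cK)$ and $\cE:=\cZ(t)\subseteq\cZ(\cC)$. Then $\cK_{\cE_0}=\cK$ and $\cH_{\cE_0}=\cB$.

\medskip
\noindent\textbf{Claim.} For every $(X,\sigma)\in\cE_0$, the half-braiding $\sigma$ extends to a half-braiding $\tau$ along $\cC$ such that $(X,\tau)\in\cE$.

\medskip
\noindent\emph{Proof.} Apply Lemma \ref{glue} to $\sigma$ along $\cK$ and $\beta_{-,X}$ along $\cH$. This gives a natural isomorphism $\tau$ on $\cC$ which extends both. It suffices to check the multiplicativity \eqref{half} for objects $U\ot W$ and $U'\ot W'$, where $U,U'\in\cK$ and $W,W'\in\cH$. Since $\sigma_{U'}$ is a morphism in $\cK$, we have
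$$\beta_{W,X\ot U'}(\id_W\ot\sigma_{U'})=(\sigma_{U'}\ot\id_W)\beta_{W,U'\ot X}.$$
By \eqref{hex}, this says that $\beta_{W,U'}$ is compatible in the sense of the proof of Lemma \ref{glue}. Hence the isomorphism
$$s:=\id\ot\beta_{W,U'}\ot\id:\ U\ot W\ot U'\ot W'\to U\ot U'\ot W\ot W'$$
is compatible. That is, $s$ intertwines $(\tau_{U\ot W}\ot\id)(\id\ot\tau_{U'\ot W'})$ with $\tau_{U\ot U'\ot W\ot W'}$. By naturality, $s$ also intertwines $\tau_{U\ot W\ot U'\ot W'}$ with $\tau_{U\ot U'\ot W\ot W'}$. Comparing the two gives \eqref{half}. \qed

\medskip
By the Claim, $\cK_{\cE}=\cK$ and $\cH_{\cE}\cap\cK\subseteq\cH_{\cE_0}\subseteq\cH$. Also $\cH\subseteq\cH_{\cE}$, by the naturality of $\beta$. Let $V\in\cH_{\cE}$, and choose an epimorphism $e:U\ot W\to V$ with $U\in\cK$ and $W\in\cH$. The image $U_0$ of the transposed morphism $U\to V\ot W^*$ lies in $\cK\cap\cH_{\cE}\subseteq\cH$. Since $e$ factors through $U_0\ot W$, we get $V\in\cH$. Thus $\cH_{\cE}=\cH$. So $t=t_{\cE}$ by Lemma \ref{tE}, and $t$ is invariant by Theorem \ref{main}.
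\end{proof}

\begin{corollary}\label{criteria}
The map $t\mapsto\cZ(t)$ restricts to bijections between:
\begin{enumerate}
\item invariant triples such that $\cK\subseteq\cH$ and $\beta$ is symmetric on $\cK$, and symmetric subcategories of $\cZ(\cC)$;
\item invariant triples such that $\cK=\cH$ and $\beta$ is symmetric, and Lagrangian subcategories of $\cZ(\cC)$;
\item arbitrary triples such that $\cK\vee\cH=\cC$ and the braided category $(\cK\cap\cH,\beta)$ is non-degenerate, and non-degenerate subcategories of $\cZ(\cC)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $t$ be invariant, and apply Theorem \ref{lattice} to $t$ and $\overline t$. Its first part gives (1) and (2). By its second part, the subcategories in the triple of $\cZ(t)\cap\cZ(t)'$ are the M\"uger center of $(\cK\cap\cH,\beta)$ and $\cK\vee\cH$. The triple of $\Vect\subseteq\cZ(\cC)$ is $(\Vect,\cC,\id)$. Together with Theorem \ref{auto}, this gives (3).
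\end{proof}

Part (3) may be compared with the construction of non-degenerate categories as relative monoidal centers in \cite{LW}, which corresponds to $\cK=\cC$, and with the computation of centers of relative tensor products in \cite{KZ}.

\subsection{The simples and projectives of $\cZ(t)$}
We write $P_{\cD}(X)$ for the projective cover of $X$ in $\cD$.

\begin{corollary}
Let $t=(\cK,\cH,\beta)$ be invariant. The simple objects of $\cZ(t)$ are the simple quotients of the objects $T(X)\in\cZ(\cC)$ with $X\in\cK$ simple. For such $X$,
$$T(P_{\cK}(X))\cong\bigoplus_Y\,[Y:X]\,P_{\cZ(t)}(Y),$$
where $Y$ runs over the simple objects of $\cZ(t)$, and $[Y:X]$ is the Jordan--H\"older multiplicity in $\cC$.
\end{corollary}

\begin{proof}
By Lemma \ref{induction}, $\Hom_{\cZ(t)}(T(X),Y)\cong\Hom_{\cK}(X,Y)$ for all $X\in\cK$ and $Y\in\cZ(t)$. This gives the first statement. It also shows that $T$ is left adjoint to an exact functor, so $T(P_{\cK}(X))$ is projective. The multiplicity of $P_{\cZ(t)}(Y)$ in it is $\dim\Hom_{\cK}(P_{\cK}(X),Y)=[Y:X]$.
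\end{proof}

\section{Hopf algebra quotients of $D(A)$}\label{sec:hopf}

In this section $A$ is any finite dimensional Hopf algebra over $\kk$.

\subsection{Construction of Hopf quotients}
We use the following model of the double (see \cite[\S7.1]{Ma}). It contains $A$ and $A^{*\op}$ as Hopf subalgebras, multiplication $A\ot A^{*\op}\to D(A)$ is bijective, and
$$fa=a_2\,f(a_1\,?\,S(a_3));\qquad a\in A,\ f\in A^*.$$
Its modules are the Yetter--Drinfeld modules. These are the left $A$-modules with a left coaction $\delta(v)=v_{-1}\ot v_0$ such that
\begin{equation}\label{YD}
\delta(av)=a_1v_{-1}S(a_3)\ot a_2v_0,
\end{equation}
and $f\in A^*$ acts by $fv=f(v_{-1})v_0$. As in \cite{AG}, a \emph{Hopf quotient pair} of $D(A)$ is a Hopf algebra together with a surjective Hopf algebra map from $D(A)$. Two pairs are equivalent if the maps have the same kernel.

Let $K,H\subseteq A$ be Hopf subalgebras, and let $B:H\to K^{*\op}$ be a Hopf algebra map. Write $B(h,x):=\langle B(h),x\rangle$, and make $K$ a left $H$-module by $h\cdot x:=B(h,x_1)x_2$. Consider the following conditions, for all $h\in H$, $x\in K$ and $a\in A$:
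\begin{gather}
B(h_1,x_1)\,x_2h_2=h_1x_1\,B(h_2,x_2),\label{H1}\\
a_1x_1S(a_3)\ot(a_2\ot_Hx_2)\in K\ot(A\ot_HK),\label{H2}\\
ha\ot_Hx=B\big(h,a_1x_1S(a_3)\big)\,a_2\ot_Hx_2.\label{H3}
\end{gather}
The right side of \eqref{H3} makes sense because of \eqref{H2}. Let $D(K,H,B)$ be the quotient of $D(A)$ by the ideal $J$ generated by $K^{\perp}\subseteq A^*$ and the elements $h-f$, where $h\in H$, $f\in A^*$ and $f|_K=B(h)$.

\subsection{Classification of Hopf quotient pairs}

\begin{theorem}\label{hopf}
Let $A$ be a finite dimensional Hopf algebra over $\kk$.
\begin{enumerate}
\item The assignment $(K,H,B)\mapsto D(K,H,B)$ is a bijection from the triples satisfying \eqref{H1}--\eqref{H3} to the equivalence classes of Hopf quotient pairs of $D(A)$. If $KH=A$, then \eqref{H2} and \eqref{H3} follow from \eqref{H1}.
\item For such a triple, multiplication induces an isomorphism
$$A\ot_HK^{*\op}\xrightarrow{\ \cong\ }D(K,H,B),$$
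where $H$ acts on $K^{*\op}$ by left multiplication through $B$. The product and coproduct become
\begin{gather*}
(a\ot_H f)(b\ot_H g)=ab_2\ot_H \tilde f(b_1\,?\,S(b_3))|_K\;g,\\
\Delta(a\ot_H f)=(a_1\ot_H f_1)\ot(a_2\ot_H f_2),
\end{gather*}
where $\tilde f\in A^*$ is any extension of $f$.
\item Equip $D(K,H,B)$ with the image of the $R$-matrix of $D(A)$, and set $Q(x,y):=B(x_1,y_1)B(y_2,x_2)$ for $x,y\in K\cap H$. Then $D(K,H,B)$ is triangular if and only if $K\subseteq H$ and $Q=\varepsilon\ot\varepsilon$. It is factorizable if and only if $KH=A$ and $Q$ is non-degenerate.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\cC:=\Corep(A)$ be the category of finite dimensional left $A$-comodules. By Tannaka reconstruction, its tensor subcategories are the categories $\Corep(K)$ for Hopf subalgebras $K\subseteq A$. Dually, taking annihilators identifies the tensor subcategories of $\cZ(\cC)=\Rep(D(A))$ with the Hopf ideals of $D(A)$.

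Set $\cK:=\Corep(K)$ and $\cH:=\Corep(H)$. A family of linear maps $W\ot X\to X\ot W$, natural in $W\in\cH$ and $X\in\cK$, has the form
$$\beta_{W,X}(w\ot v)=B(w_{-1},v_{-1})\,v_0\ot w_0$$
for a unique bilinear form $B$ on $H\times K$. These maps are $A$-colinear if and only if \eqref{H1} holds. They are invertible and satisfy \eqref{hex} if and only if $B(1,x)=\varepsilon(x)$, $B(h,1)=\varepsilon(h)$, and
$$B(hh',x)=B(h',x_1)B(h,x_2),\qquad B(h,xy)=B(h_1,x)B(h_2,y).$$
This says that $B:H\to K^{*\op}$ is a Hopf algebra map. So the triples $t$ in $\cC$ are the triples $(K,H,B)$ satisfying \eqref{H1}.

Similarly, an object of $\cZ_{\cH}(\cC)$ is an $A$-comodule $X$ with a left $H$-action satisfying \eqref{YD} for $a\in H$; its half-braiding is $w\ot v\mapsto w_{-1}v\ot w_0$. Give the $A$-module $A\ot_HX$ the coaction
$$\delta(a\ot_Hv)=a_1v_{-1}S(a_3)\ot(a_2\ot_Hv_0).$$
This is well defined by \eqref{YD} for $H$, and it satisfies \eqref{YD} for $A$. An $H$-linear $A$-colinear map $\varphi$ from $X$ to a Yetter--Drinfeld module has the unique $A$-linear extension $a\ot_Hv\mapsto a\varphi(v)$, which is colinear by \eqref{YD}. Hence $\Ind_{\cH}(X)=A\ot_HX$.

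The regular comodule $K$ is an injective cogenerator of $\cK$, hence a projective generator. Conditions \eqref{H2} and \eqref{H3} say exactly that $A\ot_HK\in\cZ(t)$. By Remark \ref{generator}(1), they are equivalent to the invariance of $t$.

A $D(A)$-module is annihilated by $J$ if and only if its coaction takes values in $K$ and $hv=B(h,v_{-1})v_0$ for $h\in H$, that is, if and only if it lies in $\cZ(t)$. So $J$ is the annihilator of $\cZ(t)$. Now (1) follows from Theorems \ref{main} and \ref{auto}.

(2) By the definition of $J$, the surjection $A\ot A^{*\op}\to D(K,H,B)$ factors through $A\ot_HK^{*\op}$. Since $A$ is free over $H$ \cite{NZ}, this space has dimension $\dim(A)\dim(K)/\dim(H)$. By Theorem \ref{main}(2), this is also $d(\cZ(t))=\dim D(K,H,B)$. So the map is bijective. The formulas are inherited from $D(A)$.

(3) A finite dimensional quasitriangular Hopf algebra is factorizable if and only if its representation category has trivial M\"uger center \cite{Sh}. The double braiding on $\cK\cap\cH=\Corep(K\cap H)$ is given by $Q$. By the same result applied to $(K\cap H)^*$, this category is non-degenerate if and only if $Q$ is. Since $\cK\vee\cH=\Corep(KH)$, the claims follow from Corollary \ref{criteria}.
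\end{proof}

\section{Tensor subcategories of $\Rep(D^{\omega}(G))$}\label{sec:twisted}

Let $G$ be a finite group scheme over $\kk$, and let $\omega\in\cO(G^3)^{\times}$ be a normalized $3$-cocycle. Let $\cC:=\Coh(G,\omega)$ be the category of finite dimensional $\cO(G)$-modules, with associativity constraint $(X\ot Y)\ot Z\to X\ot(Y\ot Z)$ given by the action of $\omega$ \cite{Ge}. Its center $\cZ(G,\omega)$ is the representation category of the twisted double $D^{\omega}(G)$. We work directly with the center.

\subsection{Half-braidings and $\omega$-bicharacters}
Identities between points are understood to hold over every commutative $\kk$-algebra $R$. For $g\in G(R)$ and $f\in\cO(G)\ot R$, write ${}^gx:=gxg^{-1}$ and $({}^gf)(x):=f(g^{-1}xg)$. Set
$$\theta_x(g,h):=\frac{\omega(g,h,x)\,\omega({}^{gh}x,g,h)}{\omega(g,{}^hx,h)},$$
and let $\theta(g,h)\in(\cO(G)\ot R)^{\times}$ be the function $x\mapsto\theta_x(g,h)$.

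A full subcategory of $\cC$ closed under sums and subquotients consists of the modules over a quotient algebra of $\cO(G)$. It is a tensor subcategory exactly when the corresponding closed subscheme is a subgroup scheme. So the tensor subcategories of $\cC$ are the categories $\Coh(K,\omega)$ for subgroup schemes $K\subseteq G$. We write $I_K\subseteq\cO(G)$ for the ideal of $K$.

Let $\cH=\Coh(H,\omega)$ and $V\in\cC$. A family of linear maps $W\ot V\to V\ot W$, natural in $W\in\cH$, is the action of an element $\rho\in\cO(H)\ot\operatorname{End}_{\kk}(V)$ followed by the flip. Evaluating $\rho$ at $h\in H(R)$ gives an operator $\rho_h$ on $V\ot R$. The family is a half-braiding if and only if
\begin{equation}\label{rho}
\rho_1=\id,\qquad\rho_h\,f={}^hf\,\rho_h,\qquad\rho_{gh}=\rho_g\rho_h\,\theta(g,h)
\end{equation}
for $g,h\in H$ and $f\in\cO(G)$. Indeed, the second identity expresses $\cO(G)$-linearity. With associators restored, the multiplicativity in \eqref{half} reads
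$$\rho_{gh}=\omega(-,g,h)\,\rho_g\,\omega(g,-,h)^{-1}\rho_h\,\omega(g,h,-),$$
and moving the functions to the right gives the third identity.

In the same way, a natural family of linear isomorphisms $\beta_{W,X}$, for $W\in\Coh(H,\omega)$ and $X\in\Coh(K,\omega)$, is the action of some $B\in\cO(H\times K)^{\times}$ followed by the flip. It is $\cO(G)$-linear if and only if $hx=xh$ for $h\in H$ and $x\in K$. The hexagons \eqref{hex} then become
\begin{equation}\label{bichar}
\begin{split}
B(hh',x)&=\theta_x(h,h')\,B(h,x)B(h',x),\\
B(h,xy)&=\theta_h(x,y)^{-1}B(h,x)B(h,y).
\end{split}
\end{equation}
Following \cite{NNW}, we call a solution of \eqref{bichar} an \emph{$\omega$-bicharacter}. If $K$ and $H$ are normal, we call it \emph{$G$-invariant} when
\begin{equation}\label{Ginv}
B({}^gh,{}^gx)\,\theta_x({}^gh,g)=B(h,x)\,\theta_x(g,h);\qquad g\in G,\ h\in H,\ x\in K.
\end{equation}

Thus a triple $t$ in $\cC$ is a pair of subgroup schemes $K,H$ centralizing each other, together with an $\omega$-bicharacter $B$. The category $\cZ_{\omega}(K,H,B):=\cZ(t)$ consists of the $V\in\cZ(G,\omega)$ such that $I_KV=0$ and $\rho_h=B(h,-)$ for $h\in H$.

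\subsection{Classification}

\begin{theorem}\label{twisted}
The tensor subcategories of $\cZ(G,\omega)$ are in bijection, via $(K,H,B)\mapsto\cZ_{\omega}(K,H,B)$, with the triples in which $K,H\subseteq G$ are normal subgroup schemes centralizing each other and $B:H\times K\to\mathbb G_m$ is a $G$-invariant $\omega$-bicharacter. For such a triple:
\begin{enumerate}
\item $\cZ_{\omega}(K,H,B)$ has dimension $|K|[G:H]$. Its centralizer is $\cZ_{\omega}(H,K,\overline B)$, where $\overline B(x,h):=B(h,x)^{-1}$.
\item $\cZ_{\omega}(K,H,B)$ is symmetric if and only if $K\subseteq H$ and $B(x,y)B(y,x)=1$ on $K\times K$. It is Lagrangian if and only if, in addition, $K=H$.
\item $\cZ_{\omega}(K,H,B)$ is non-degenerate if and only if $KH=G$ and the bicharacter $B(x,y)B(y,x)$ identifies $K\cap H$ with its Cartier dual.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{main}, for the bijection we must show that a triple $t=(K,H,B)$ is invariant if and only if $K$ and $H$ are normal and \eqref{Ginv} holds.

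We start with a computation. Suppose $K$ and $H$ are normal, and let $V\in\cZ(G,\omega)$ satisfy $I_KV=0$. For $h\in H(R)$, set $\lambda_h:=\rho_hB(h,-)^{-1}$. Since $H$ centralizes $K$, the operators $\lambda_h$ commute with $\cO(K)$. By \eqref{rho} and \eqref{bichar}, they form a representation of $H$ on $V$, which is trivial if and only if $V\in\cZ(t)$. For $g\in G(R)$, the equality $gh=({}^gh)g$ gives $\rho_g\rho_h\theta(g,h)=\rho_{{}^gh}\rho_g\theta({}^gh,g)$. Therefore
\begin{equation}\label{kappa}
\rho_g\lambda_h=\lambda_{{}^gh}\,\rho_g\,\kappa_{g,h},\qquad\text{where}\quad\kappa_{g,h}(x):=\frac{B({}^gh,{}^gx)\,\theta_x({}^gh,g)}{B(h,x)\,\theta_x(g,h)}.
\end{equation}

Assume now that $t$ is invariant. By Proposition \ref{bound}, $\cO(K)$ is a subquotient of some $V\in\cZ(t)$, so $V$ is a faithful $\cO(K)$-module. The annihilator of $V\ot R$ is then $I_K\ot R$. By \eqref{rho} it is stable under conjugation by $G(R)$, so $K$ is normal. The same argument for the invariant triple $\overline t$ shows that $H$ is normal. Since $\lambda$ is trivial on $V$, \eqref{kappa} and faithfulness give $\kappa_{g,h}=1$, which is \eqref{Ginv}.

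Conversely, assume that $K$ and $H$ are normal and that \eqref{Ginv} holds. Let $X\in\Coh(K,\omega)$, let $V:=\Ind_{\cH}(X^{\beta})$, and let $\eta:X\to V$ be the unit. By the universal property, no proper subobject of $V$ in $\cZ(G,\omega)$ contains $\eta(X)$. The submodule of $V$ annihilated by $I_K$ contains $\eta(X)$, and it is a subobject by \eqref{rho} and the normality of $K$. So $I_KV=0$.

Next, the space $V_0\subseteq V$ of $\lambda$-invariants is an $\cO(G)$-submodule containing $\eta(X)$. Let $v\in V_0$ and $g\in G(R)$. By \eqref{kappa}, for every point $h$ of $H$ over an $R$-algebra we have
$$\lambda_h\rho_gv=\rho_g\lambda_{g^{-1}hg}v=\rho_gv.$$
Taking for $h$ the tautological point over $\cO(H)\ot R$ gives $\rho_gv\in V_0\ot R$. So $V_0$ is a subobject, and $V_0=V$. Thus $V\in\cZ(t)$, and $t$ is invariant by Lemma \ref{induction}.

Part (1) now follows from Theorem \ref{main}. The group scheme $N:=K\cap H$ is commutative, and $B(x,y)B(y,x)$ is a bicharacter on it by \eqref{bichar}. This bicharacter gives the double braiding of $\Coh(N,\omega)$. So the M\"uger center of $\Coh(N,\omega)$ is $\Coh(N_0,\omega)$, where $N_0$ is the kernel of the associated homomorphism $N\to N^{\vee}$. Parts (2) and (3) follow from Corollary \ref{criteria}.
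\end{proof}

For $\omega=1$ this is \cite[Theorems 4.2 and 4.5]{AG}. For constant $G$ and $p=0$ it is, up to conventions, the classification in \cite[\S5]{NNW}.

Recall from \cite{Ge} that a finite tensor category is \emph{group scheme-theoretical} if it is equivalent to the category of bimodules over a twisted group algebra of a subgroup scheme in some $\Coh(G,\omega)$. In contrast with \cite[Corollary 4.3]{AG}, the next statement requires no fiber functor.

\begin{corollary}\label{gst}
Every finite braided group scheme-theoretical category $\cB$ is braided equivalent to some $\cZ_{\omega}(K,H,B)$ as in Theorem \ref{twisted}, with $|K|=|H|$.
\end{corollary}

\begin{proof}
The center is a Morita invariant \cite{Sc,EO}, so $\cZ(\cB)\simeq\cZ(G,\omega)$ as braided categories, for some $G$ and $\omega$. In particular $d(\cB)=|G|$. The braiding embeds $\cB$ in $\cZ(\cB)$ as a tensor subcategory. So Theorem \ref{twisted} applies, with $|K|[G:H]=|G|$.
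\end{proof}

\section{Some special cases and examples}\label{sec:examples}

\subsection{Canonical examples}
The triples $(\Vect,\cC,\id)$ and $(\cC,\Vect,\id)$ give $\Vect$ and $\cZ(\cC)$. A triple $(\cC,\cC,\beta)$ is a braiding on $\cC$, and it gives the associated copy of $\cC$ in $\cZ(\cC)$. By Theorem \ref{main}(2), braidings therefore correspond to the tensor subcategories of dimension $d(\cC)$ whose image in $\cC$ is all of $\cC$. For fusion categories this is a form of \cite[Theorem 3.2]{Ni}.

\subsection{Taft algebras}
Let $q\in\kk$ be a root of unity of order $n>2$. Let $A$ be the Taft algebra, generated by a grouplike element $g$ and an element $z$ with
$$g^n=1,\quad z^n=0,\quad gz=qzg,\quad\Delta(z)=z\ot1+g\ot z.$$
Its Hopf subalgebras are $A$ and the group algebras $\kk[C]$ of subgroups $C\subseteq\langle g\rangle$. We list the triples of Theorem \ref{hopf}.

Suppose $K=A$ and $g^i\in H$. The character $B(g^i,-)$ vanishes on $z$, so \eqref{H1} for $h=g^i$ is equivalent to $B(g^i,g)=q^i$. Hence there is exactly one triple $(A,\kk[C],B)$ for each $C$, and it is invariant since $KH=A$. The triples $(\kk[C],A,\overline B)$ are their opposites. If $K=H=A$, the same computation for the triple and its opposite gives $q=B(g,g)=q^{-1}$, which is impossible.

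Suppose finally that $K$ and $H$ are both group algebras, and write $\overline a:=a\ot_H1$. For $a=z$ and $x=1$, the element in \eqref{H2} is $z\ot(\overline1-\overline g)+g\ot\overline z$. This forces $g\in H$ and $g\in K$. Then \eqref{H3} gives $B(g,g)=q$, and the opposite triple leads to the same contradiction.

Thus for each divisor $m$ of $n$, the double $D(A)$ has exactly one Hopf quotient pair of dimension $n^4/m$ and one of dimension $m$, up to equivalence, and it has no others. The one of dimension $n^3$ is factorizable if and only if $n$ is odd. For $C\ne1$, the Hopf subalgebra $\kk[C]$ is not normal and does not commute with $A$. So the conditions of \cite{AG} do not carry over literally to general Hopf algebras.

\subsection{A twisted connected group}
Let $p>0$ and $G=\mathbb G_{a,1}$, so that $\cO(G)=\kk[x]/(x^p)$. Let $c(y,z):=\sum_{i=1}^{p-1}\frac1p\binom pi y^iz^{p-i}$ be the Witt $2$-cocycle. For $\nu\in\kk$, set
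$$\omega_{\nu}(x,y,z):=1+\nu\,x\,c(y,z).$$
Since $c^2=0$ for degree reasons, $\omega_{\nu}$ is multiplicative in $x$ and equals the truncated exponential $\sum_{i<p}(\nu xc)^i/i!$. Since $x^p=0$, it is therefore a multiplicative $2$-cocycle in $(y,z)$. Hence $\omega_{\nu}$ is a $3$-cocycle, and $\theta_x(g,h)=1+\nu x\,c(g,h)$.

Let $B$ be an $\omega_{\nu}$-bicharacter on $G\times G$, and write $B(h,x)\equiv1+b(h)x$ modulo $x^2$. Then \eqref{bichar} gives $b(g+h)-b(g)-b(h)=\nu\,c(g,h)$. The left side has degree less than $p$, so $\nu=0$. The only subgroup schemes of $G$ are $1$ and $G$. Thus for $\nu\ne0$, the category $\cZ(G,\omega_{\nu})$ has exactly three tensor subcategories: $\Vect$, $\Rep(G)$ and itself. For $\nu=0$ it has infinitely many \cite[\S6.2]{AG}.

\subsection{An infinite category}\label{sec:infinite}
Let $\cC=\Vect_{\mathbb Z}$ be the category of finite dimensional $\mathbb Z$-graded vector spaces. The objects of $\cZ(\cC)$ concentrated in degree $0$ form $\Rep(\mathbb Z)$. Any triple $t$ has $\cH=\Vect_{m\mathbb Z}$ for some $m\ge0$, and then $\cZ(t)\cap\Rep(\mathbb Z)=\Rep(\mathbb Z/m\mathbb Z)$. So the tensor subcategory of unipotent representations of $\mathbb Z$ is not of the form $\cZ(t)$. Theorem \ref{main} therefore fails without finiteness, even for semisimple pointed categories.

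\end{document}
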